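\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

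\title[Fourier and correlation dimensions of multiplicative chaos]{Fourier and correlation dimensions of multiplicative chaos: a pathwise approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin, Qiu and Tan bounded the Fourier dimension of a general multiplicative chaos measure $\mu$ from below in terms of the worst moments of its layers. They observed that in the classical models it equals the correlation dimension. We prove a general form of this equality. If the chaos is uniformly non-degenerate and its layers are locally dependent and $\alpha$-H\"older in $L^2$, then almost surely on $\{\mu\neq0\}$,
\[
\min\{2\alpha,\dim_2\mu\}\le\dim_F\mu\le\dim_2\mu .
\]
No stationarity, self-similarity or Gaussian structure is assumed, and on the torus $\alpha$ may be any positive number. We also prove an $L^p$ version, and show that the equality can fail without the regularity, the second moments or the non-degeneracy. As applications we find the exact Fourier dimensions of Poisson multiplicative chaos and of the cascade generated by geometric Brownian motion.
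\end{abstract}

\maketitle

\section{Introduction}

\subsection{Informal description of main results}
The Fourier dimension of a measure never exceeds its correlation dimension. For multiplicative chaos the two have been found to agree in one model after another, apart from a cap at $2$ caused by flat boundaries. This is known for fractal percolation \cite{SS18}, for Mandelbrot cascades \cite{CLS24,CHQW24}, now under minimal integrability \cite{CCF26,Fang26}, and for random coverings \cite{LQT25,CFLQ25}. For Gaussian multiplicative chaos the question was raised by Garban and Vargas \cite{GV23} and settled in \cite{LQT24,LQT25,CLQ25,OV26}. In these works the two dimensions are computed separately, from the moments of the model at hand.

For general multiplicative chaos, Lin, Qiu and Tan \cite[Theorem~B]{LQT25} proved the lower bound \eqref{LQT} below. They suggested that the equality of the two dimensions is a general phenomenon. Their bound uses the largest moment over all positions and all small scales, so it loses information when the law of the layers varies.

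We compare the two dimensions directly, sample by sample, without computing either of them.
\begin{itemize}
\item The structure function in \cite[Theorem~B]{LQT25} can be replaced by the $L^p$-spectrum of the sample (Theorem~\ref{thmA}).
\item For square integrable layers, $\dim_F\mu=\dim_2\mu$ up to the threshold set by their regularity. For smooth layers on the torus the equality holds in every dimension (Corollary~\ref{corB}).
\item Both terms in the lower bound are attained, and the non-degeneracy hypothesis cannot be dropped (Proposition~\ref{propC}).
\item We obtain exact values for two models where \cite{LQT25} gives lower bounds. For Poisson multiplicative chaos we determine when that bound is sharp (Theorem~\ref{thm-pmc}). For the geometric Brownian cascade it is never sharp (Corollary~\ref{cor-gbm}).
\end{itemize}

\subsection{A pathwise theorem for polynomial Fourier decay}

\subsubsection{General framework}
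Fix integers $d\ge1$ and $b\ge2$. Let $Q=[0,1)^d$, and let $\DD_k$ be its partition into $b$-adic cubes of side $b^{-k}$. We treat two settings together. On the \emph{cube}, measures live on $[0,1]^d\subset\R^d$ and frequencies $\xi$ range over $\R^d$. On the \emph{torus}, $Q$ is identified with $\R^d/\Z^d$ and $\xi\in\Z^d$.

Let $P_0,P_1,\dots$ be independent, jointly measurable, non-negative processes on $Q$ with $\E P_j(t)\equiv1$. We call them \emph{layers}. Put
\[
D_k=P_0P_1\cdots P_k,\qquad \mu_k(dt)=D_k(t)\,dt,\qquad \GG_k=\sigma(P_0,\dots,P_k).
\]
Almost surely $\mu_k$ converges weakly to a measure $\mu$, the multiplicative chaos \cite{Kah87}. Since $\E\mu$ is dominated by Lebesgue measure, almost surely $\mu(\partial I)=0$ and $\mu_k(I)\to\mu(I)$ for every $b$-adic cube $I$.

For a finite measure $\nu$ and $p>1$, set
\[
\|\nu\|_{k,p}=\Big(\sum_{I\in\DD_k}\nu(I)^p\Big)^{1/p},\qquad
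\tau_\nu(p)=\liminf_{k\to\infty}\frac{-\log_b\|\nu\|_{k,p}^p}{k}.
\]
For a function $f$ we write $\|f\|_{k,p}$ for the norm of $|f|\,dt$. The correlation and Fourier dimensions of $\nu\ne0$ are
\[
\dim_2\nu=\tau_\nu(2),\qquad
\dim_F\nu=\sup\big\{D\in[0,d):|\widehat\nu(\xi)|^2=O(|\xi|^{-D})\big\},
\]
where $\widehat\nu(\xi)=\int e^{-2\pi i\xi\cdot t}\nu(dt)$. It is standard that $\dim_F\nu\le\dim_2\nu\le d$. We shall also use the random exponent
\[
\Delta_p=\liminf_{k\to\infty}\frac{-2\log_b\|\mu_k\|_{k,p}}{k},
\]
which measures each approximation $\mu_k$ at its own scale. By H\"older's inequality, $\Delta_p\le2d(1-1/p)$ on $\{\mu\ne0\}$.

\subsubsection{Key assumptions}

\begin{assumption}[Local dependence]\label{A1}
For each $k\ge0$, $\DD_k$ can be split into $N_k=b^{o(k)}$ families such that, within each family, the restrictions of $P_{k+1}$ to the cubes $I$ are independent. On the torus we require this for the tripled cubes $3I$.
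\end{assumption}

Finitely many layers may be arbitrary here, since the families may be singletons.

\begin{assumption}[Regularity of order $\alpha$ in $L^p$]\label{A2}
There are $p\in(1,2]$ and $\alpha>0$ such that $\sup_{j,t}\E P_j(t)^p<\infty$ and the following holds uniformly in $j$.
\begin{itemize}
\item On the cube: $\alpha\le1$, and $\|P_j(t)-P_j(u)\|_{L^p(\PP)}\le C(b^j|t-u|)^\alpha$ whenever $t,u$ lie in the same cube of $\DD_j$.
\item On the torus: for some integer $M\ge\alpha$, $\|\delta_h^MP_j(t)\|_{L^p(\PP)}\le C(b^j|h|)^\alpha$ for all $t$ and $h\in\R^d$, where $\delta_h^Mf(t)=\sum_{i=0}^M(-1)^i\binom Mi f(t+ih)$.
\end{itemize}
\end{assumption}

\begin{assumption}[Uniform non-degeneracy]\label{A3}
The sequence $N_k$ is bounded, and the variables
\[
Y_{I,m}=\frac1{|I|}\int_IP_{k+1}(t)\cdots P_m(t)\,dt\qquad(0\le k\le m,\ I\in\DD_k)
\]
are uniformly integrable.
\end{assumption}

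The structure function of \cite{LQT25} is
\[
\Theta(q)=d(q-1)\log b-\log\Big(\limsup_{j\to\infty}\sup_t\E P_j(t)^q\Big).
\]
Theorem~B there states that on the cube, under Assumptions~\ref{A1} and \ref{A2} and the condition $\Theta(p)>0$, almost surely on $\{\mu\neq0\}$,
\begin{equation}\label{LQT}
\dim_F\mu\ge\min\Big\{2\alpha,\ \sup_{1<q\le p}\frac{2\Theta(q)}{q\log b}\Big\}.
\end{equation}
When $N_k$ is bounded, as in all the models of \cite{LQT25}, Assumption~\ref{A3} is weaker than $\Theta(p)>0$. It holds as soon as $\Theta(q)>0$ for some $q\in(1,p]$, by Lemma~\ref{lem-UI}.

\subsubsection{The main theorem}

\begin{mainthm}\label{thmA}
Under Assumptions~\ref{A1} and \ref{A2}, the following hold almost surely on $\{\mu\ne0\}$.
\begin{enumerate}
\item[(i)] $\dim_F\mu\ge\min\{2\alpha,\Delta_p\}$.
\item[(ii)] If Assumption~\ref{A3} also holds, then $\Delta_p\ge\min\{2\alpha,2\tau_\mu(p)/p\}$, and therefore
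\[
\dim_F\mu\ge\min\Big\{2\alpha,\ \frac{2\tau_\mu(p)}p\Big\}.
\]
\end{enumerate}
\end{mainthm}

Part (i) contains \eqref{LQT}. Indeed, for $1<q\le p$ we have $\|\mu_k\|_{k,p}^q\le\|\mu_k\|_{k,q}^q\le b^{-kd(q-1)}\int D_k^q$. By the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{annealed}
\Delta_p\ge\frac2q\Big(d(q-1)-\limsup_{k\to\infty}\frac1k\log_b\int_Q\E D_k(t)^q\,dt\Big)\ge\frac{2\Theta(q)}{q\log b}.
\end{equation}

For $p=2$, the inequality $\dim_F\mu\le\dim_2\mu$ turns Theorem~\ref{thmA} into an identity.

\begin{maincor}\label{corB}
Suppose that Assumptions~\ref{A1}, \ref{A2} and \ref{A3} hold with $p=2$. Then almost surely on $\{\mu\neq0\}$,
\[
\min\{2\alpha,\dim_F\mu\}=\min\{2\alpha,\dim_2\mu\}=\min\{2\alpha,\Delta_2\}.
\]
In particular $\dim_F\mu=\dim_2\mu$ whenever $\dim_2\mu\le2\alpha$, which is always the case if $\alpha\ge d/2$.
\end{maincor}

\begin{remark*}
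Second moments are required of the individual layers only. The total mass of $\mu$ may have infinite variance, and the dimensions need not be deterministic. For instance, on the torus let $P_j=\exp(\psi_j-\frac12\E\psi_j^2)$, where $\psi_j$ is a smooth centered Gaussian field with range $O(b^{-j})$ and $\E|\partial^m\psi_j(t)|^2\le C_mb^{2j|m|}$ for all multi-indices $m$. Then $\dim_F\mu=\dim_2\mu$ as soon as $\limsup_j\sup_t\E\psi_j(t)^2<2d\log b$, however the variance depends on $j$ and $t$.
\end{remark*}

\begin{mainprop}[Optimality]\label{propC}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that Assumptions~\ref{A1}--\ref{A3} hold, that $P_0\equiv1$, and that $\dim_F\mu>2\alpha$ almost surely on $\{\mu\ne0\}$. One can change $P_0$, keeping the assumptions and the function $\tau_\mu$, so that the Fourier dimension becomes exactly $2\alpha$.
\item[(b)] Let $1<p<2$. On the cube there are layers satisfying Assumptions~\ref{A1}--\ref{A3}, with $\alpha=1$ and $\Theta(p)>0$, such that almost surely
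\[
\dim_F\mu=\min\{2,2\tau_\mu(p)/p\}<d=\dim_2\mu .
\]
\item[(c)] On the cube there are uniformly bounded layers satisfying Assumptions~\ref{A1} and \ref{A2}, with $N_k=1$, $p=2$ and $\alpha=1$, such that $\dim_F\mu=0$ and $\dim_2\mu=d$ with positive probability.
\end{enumerate}
\end{mainprop}

We do not know whether the boundedness of $N_k$ is needed in Theorem~\ref{thmA}(ii).

\subsection{Poisson multiplicative chaos}
Let $a\in(0,1)$, and let $\Lambda$ be a measure on $(0,1)$ with $\lambda(\epsilon):=\int_{[\epsilon,1)}y\,\Lambda(dy)<\infty$ for all $\epsilon>0$. Consider the intervals $(x,x+y)$, where $(x,y)$ runs over a Poisson process of intensity $dx\otimes\Lambda(dy)$. Let $n_\epsilon(t)$ count those that contain $t$ and have length at least $\epsilon$. The Poisson multiplicative chaos $\mathrm{PMC}^a_\Lambda$ is the limit of $a^{n_\epsilon(t)}e^{(1-a)\lambda(\epsilon)}dt$ on $[0,1]$ as $\epsilon\to0$. Put
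\[
\chi(\Lambda)=\inf_{b\ge2}\limsup_{j\to\infty}\frac{\lambda(b^{-j})-\lambda(b^{1-j})}{\log b},\qquad
\bar\chi(\Lambda)=\limsup_{\epsilon\to0}\frac{\lambda(\epsilon)}{\log(1/\epsilon)}\le\chi(\Lambda),
\]
where $b$ runs over integers. The function $h(a)=1-a+a\log a$ decreases from $1$ to $0$ on $(0,1)$.

\begin{theorem}\label{thm-pmc}
If $h(a)\chi(\Lambda)<1$, then almost surely $\mathrm{PMC}^a_\Lambda\ne0$ and its Fourier and correlation dimensions are equal. If $h(a^2)\chi(\Lambda)<1$, in particular if $\chi(\Lambda)\le1$, then almost surely
\[
\dim_F\mathrm{PMC}^a_\Lambda=1-(1-a)^2\,\bar\chi(\Lambda).
\]
\end{theorem}

For $\chi(\Lambda)<1$, the lower bound $1-(1-a)^2\chi(\Lambda)$ is proved in \cite{LQT25}. It is therefore sharp exactly when $\bar\chi=\chi$. This holds for $\Lambda(dy)=cy^{-2}dy$. For the restriction of this measure to $\bigcup_{i\ge1}[e^{-i^3-i},e^{-i^3}]$, we have $\chi=c$ and $\bar\chi=0$.

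\subsection{Generalized Mandelbrot cascades}
Let $\WW$ be a positive process on $[0,1]^d$ with $\E\WW(t)\equiv1$. Attach an independent copy $\WW_I$ to every $b$-adic cube, and let $Tt=bt\bmod1$. The generalized cascade $\mathrm{MC}^b_\WW$ of \cite{LQT25} is the chaos on the cube with $P_0\equiv1$ and
\[
P_j(t)=\WW_I(T^jt)\qquad(t\in I\in\DD_j,\ j\ge1).
\]

\begin{theorem}\label{thm-cas}
Suppose that $\|\WW(t)-\WW(u)\|_{L^2(\PP)}\le C|t-u|^\alpha$ with $\alpha\in(0,1]$. Suppose also that for some $\gamma\in(0,1)$ the $C^\gamma$ norm of $\log\WW$ has all exponential moments. Then
\[
\tau(q)=d(q-1)-\lim_{k\to\infty}\frac1k\log_b\int_Q\prod_{j=1}^k\E\,\WW(T^jt)^q\,dt
\]
exists for $0<q\le2$. Assume that $D_\WW:=\sup_{1<q\le2}2\tau(q)/q$ is positive. Then almost surely $\mathrm{MC}^b_\WW\ne0$ and $\dim_F\mathrm{MC}^b_\WW\ge\min\{2\alpha,D_\WW\}$. If $D_\WW<2\alpha$, then almost surely
\[
\dim_F\mathrm{MC}^b_\WW=\dim_2\mathrm{MC}^b_\WW=D_\WW .
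\]
\end{theorem}

\begin{corollary}\label{cor-gbm}
Let $d=1$ and $\WW(t)=\exp(\sigma\mathrm B(t)-\sigma^2t/2)$, where $\mathrm B$ is a standard Brownian motion. If $0<\sigma<2\sqrt{\log b}$, then almost surely
\[
\dim_F\mathrm{MC}^b_\WW=2-\min_{1\le q\le2}\frac2q\log_b\sum_{i=0}^{b-1}\exp\Big(\frac{q(q-1)\sigma^2\,i}{2(b-1)}\Big)>0 .
\]
If $\sigma>2\sqrt{\log b}$, then $\mathrm{MC}^b_\WW=0$ almost surely.
\end{corollary}

The lower bound in \cite{LQT25}, which concerns $\sigma<\sqrt{2\log b}$, is obtained from this formula by replacing every term of the sum by the largest one. It is thus strictly smaller than the true value. For $b=2$ and small $\sigma$ it is $1-\sigma^2/\log2$, whereas the dimension is $2-\log_2(1+e^{\sigma^2})$.

\subsection{Organization of the paper}
In \S\ref{sec-outline} we reduce Theorem~\ref{thmA} to three propositions. The applications are derived in \S\ref{sec-pmc} and \S\ref{sec-cas}, and Proposition~\ref{propC} is proved in \S\ref{sec-opt}. The three propositions are proved in \S\ref{sec-proof}, which depends only on \S\ref{sec-outline}.

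\section{Outline of the proof of Theorem~\ref{thmA}}\label{sec-outline}

As in \cite{CHQW24,LQT24,LQT25}, we split the martingale increments of $\widehat{\mu_k}$ into conditionally independent local pieces. On the torus we do this with a smooth partition of unity, as in \cite{CLQ25}. Those works then bound moments of the pieces. Moments can be governed by rare events, so we work with conditional expectations along the sample instead.

Two difficulties arise. The oscillation of $D_k$ has to be controlled by the actual size of $\|\mu_k\|_{k,p}$. Moreover, mass of $\mu_k$ that sits in a tiny part of a cube may be destroyed by later layers, and so be invisible in $\mu$. Both are resolved by a convexity argument that removes one layer and puts it back (Lemma~\ref{lem-loo}), combined with a comparison of conditional means and medians (Lemma~\ref{lem-median}).

\subsection{Martingale inequalities}
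We write $\E_k$ and $\PP_k$ for conditioning on $\GG_k$. We use four standard facts.

\smallskip\noindent
(T1) By Burkholder's inequality, a martingale satisfies $\E|M_m-M_0|^q\le C\sum_{j\le m}\E|M_j-M_{j-1}|^q$ for $1<q\le2$. Suppose that Assumption~\ref{A1} holds and that $Z_I$, $I\in\DD_k$, is a function of $P_0,\dots,P_k$ and $P_{k+1}|_I$. Applying the inequality in each family gives
\[
\E_k\Big|\sum_{I\in\DD_k}(Z_I-\E_kZ_I)\Big|^q\le CN_k^{q-1}\sum_{I\in\DD_k}\E_k|Z_I|^q .
\]

\noindent
(T2) Let $Z_k,\zeta_k\ge0$ be adapted, with $\E_kZ_{k+1}\le Z_k+\zeta_k$. Then $Z_k$ has a finite limit almost surely on $\{\sum\zeta_k<\infty\}$ \cite{RS71}. In particular, if $\Gamma_k\ge0$ is $\GG_{k+1}$-measurable, then $\sum\Gamma_k<\infty$ almost surely on $\{\sum\E_k\Gamma_k<\infty\}$.

\smallskip\noindent
(T3) If events $E_k\in\sigma(P_0,P_1,\dots)$ increase to $E$, then $\PP_k(E_k)\to1$ almost surely on $E$. This follows from L\'evy's zero-one law.

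\smallskip\noindent
(T4) Let $V_i$ be independent centered random vectors in $\mathbb C^\Xi$, with $\Xi$ finite. Symmetrization and the sub-Gaussian maximal inequality for Rademacher sums \cite{LT91} give
\[
\E\Big\|\sum_iV_i\Big\|_\infty\le C\sqrt{\log(2\#\Xi)}\ \E\Big[\Big(\sum_i\|V_i\|_\infty^2\Big)^{1/2}\Big].
\]

\begin{lemma}\label{lem-UI}
Suppose that Assumption~\ref{A1} holds with $N_k$ bounded, and let $1<q\le2$. For $I\in\DD_k$,
\begin{equation}\label{UI-bound}
\E Y_{I,m}^q\le C+C\sum_{j>k}b^{-d(q-1)(j-k)}\,\frac1{|I|}\int_I\E\big[(P_{k+1}\cdots P_j)(t)^q\big]\,dt .
\end{equation}
In particular, Assumption~\ref{A3} holds if $\sup_{j,t}\E P_j(t)^q<\infty$ and $\Theta(q)>0$.
\end{lemma}

\begin{proof}
Apply (T1) to the martingale $(Y_{I,j})_{j\ge k}$, splitting its $j$-th increment over the cubes $J\in\DD_{j-1}$ inside $I$. The inequality $(\int_Jf)^q\le|J|^{q-1}\int_Jf^q$ then gives \eqref{UI-bound}. Under the last hypothesis, the integrand is at most $CS^{j-k}$ for some $S<b^{d(q-1)}$.
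\end{proof}

\subsection{Approximation of the layers}
In the rest of this section and in \S\ref{sec-proof}, Assumptions~\ref{A1} and \ref{A2} are in force, and $\|\cdot\|_k$ means $\|\cdot\|_{k,p}$. Note that $\|f\|_{k+1}\le\|f\|_k\le b^d\|f\|_{k+1}$.

On the cube, let $\VV_n$ consist of the functions that are constant on each cube of $\DD_n$. On the torus, let it consist of the trigonometric polynomials with spectrum in $\{|\xi|\le b^n\}$. Fix a real even Schwartz function $K$ with $\widehat K=1$ on $\{|\xi|\le1/2\}$ and $\widehat K=0$ on $\{|\xi|\ge1\}$, and put $K_r(x)=r^dK(rx)$.

\begin{lemma}\label{lem-approx}
For $n\ge j$ there is a process $P_{j,n}$, determined by $P_j$, such that
\[
\sup_t\|P_j(t)-P_{j,n}(t)\|_{L^p(\PP)}\le\varepsilon_{n-j},\qquad\varepsilon_\ell:=C(2+\ell)^{2\alpha}b^{-\alpha\ell},
\]
and such that $D_{k,n}:=P_{0,n}\cdots P_{k,n}$ belongs to $\VV_n$ for all $k\le n$.
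\end{lemma}

\begin{proof}
On the cube, average $P_j$ over the cubes of $\DD_n$ and use Minkowski's inequality. On the torus, put
\[
P_{j,n}=P_j-\int_{\R^d}K_{r_j}(h)\,\delta_h^MP_j\,dh,\qquad r_j=\frac{b^n}{(2+n-j)^2}.
\]
The error in $L^p(\PP)$ is at most $C(b^j/r_j)^\alpha$. The term $i=0$ of $\delta^M_h$ cancels $P_j$, and the other terms have Fourier multipliers proportional to $\widehat K(i\xi/r_j)$, $1\le i\le M$. So $P_{j,n}$ has spectrum in $\{|\xi|\le r_j\}$. Finally $\sum_{j\le n}r_j\le b^n$.
\end{proof}

\subsection{Three key propositions}
Fix $0<s<\beta<\alpha$. Choose $\kappa\in(0,1)$ close to $1$ and an integer $L\ge1$ so that
\begin{equation}\label{theta}
\theta:=\kappa^{-1}b^{-\beta}\Big(1+\sup_{\ell\ge L}\varepsilon_\ell\Big)<b^{-s}.
\end{equation}
Constants $C$ may depend on these choices and on the assumptions. They do not depend on the scales or on the parameter $\eta$ below. Put $R_{k,n}=D_k-D_{k,n}$ and
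\[
X_k=\|D_k\|_k,\qquad B_k=\sum_{n\ge k+L}b^{\beta(n-k)}\|R_{k,n}\|_k,\qquad U_k=X_k+B_k+\E_k[X_{k+1}+B_{k+1}].
\]
Thus $X_k$ measures the size of $D_k$ and $B_k$ its oscillation. For $\eta\ge0$ define the events
\begin{align*}
\Omega_\eta&=\{X_k\le\eta B_k+b^{-sk}\text{ for all large }k\},\\
\mathcal U&=\{U_k=O(b^{-s'k})\text{ for every }s'<s\}.
\end{align*}
Inclusions between events are understood up to null sets.

\begin{proposition}[Localization]\label{prop-fourier}
Almost surely on $\mathcal U$, we have $\widehat\mu(\xi)=O(|\xi|^{-s'})$ for every $s'<s$.
\end{proposition}

\begin{proposition}[Size controls oscillation]\label{prop-key}
We have $\Omega_0\subset\mathcal U$. If $N_k$ is bounded, then $\Omega_\eta\subset\mathcal U$ for some deterministic $\eta>0$.
\end{proposition}

\begin{proposition}[Regular mass survives]\label{prop-surv}
Under Assumption~\ref{A3}, $\{\tau_\mu(p)>ps\}\subset\Omega_\eta$ for every $\eta>0$.
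\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmA} from these propositions]
Let $s\in(0,\alpha)$ be rational, and work on $\{\mu\ne0\}$. If $\Delta_p>2s$, then $2s<d$ and $\Omega_0$ holds. Propositions~\ref{prop-key} and \ref{prop-fourier} give $\dim_F\mu\ge2s$. This proves (i).

Under Assumption~\ref{A3}, if $\tau_\mu(p)>ps$, then $\mathcal U$ holds by Propositions~\ref{prop-surv} and \ref{prop-key}. Since $X_k\le U_k$, we get $\Delta_p\ge2s$. This proves (ii).
\end{proof}

\section{Fourier dimensions of Poisson multiplicative chaos}\label{sec-pmc}

We prove Theorem~\ref{thm-pmc}. Write $\lambda_k=\lambda(b^{-k})$ and $\chi_b=\limsup_j(\lambda_j-\lambda_{j-1})/\log b$. Choose $b$ with $h(a)\chi_b<1$ for the first assertion, and with $h(a^2)\chi_b<1$ for the second. Let
\[
D_k(t)=a^{n_{b^{-k}}(t)}e^{(1-a)\lambda_k},\qquad P_0\equiv1,\qquad P_j=D_j/D_{j-1}.
\]

\subsection{Equality of the two dimensions}
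The layer $P_j$ involves only the intervals with length in $[b^{-j},b^{1-j})$. So the layers are independent, and Assumption~\ref{A1} holds with $N_k\le2$.

Let $F=P_{i+1}\cdots P_k$ and $\omega=\lambda_k-\lambda_i$. The Poisson generating function gives
\[
\E F(t)^q=e^{(a^q-aq+q-1)\omega},\qquad \E[F(t)F(u)]=e^{(1-a)^2(\omega-\omega')}.
\]
Here $\omega'$ is the mean number of intervals involved in $F$ that contain $t$ but not $u$, so that $\omega'\le b^k|t-u|\,\omega$. Hence
\begin{equation}\label{pmc-holder}
\E|F(t)-F(u)|^2\le2\omega e^{(1-a)^2\omega}\,b^k|t-u| .
\end{equation}
Since $\lambda_j-\lambda_{j-1}$ is bounded, Assumption~\ref{A2} holds with $p=2$ and $\alpha=1/2$.

The derivative of $a^q-aq+q-1$ at $q=1$ is $h(a)$. Thus $\Theta(q)>0$ for $q>1$ close to $1$, and Assumption~\ref{A3} holds by Lemma~\ref{lem-UI}. Each layer is almost surely bounded away from $0$ and $\infty$, so $\{\mu\ne0\}$ is a tail event. It has positive probability, hence probability one. Corollary~\ref{corB} now gives $\dim_F\mu=\dim_2\mu=\Delta_2$.

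\subsection{The value of the dimension}
The function $D_k^2e^{-(1-a)^2\lambda_k}$ is the density $D_k$ for the parameter $a^2$. If $h(a^2)\chi_b<1$, its integral almost surely has a positive finite limit, by the previous paragraph. So $\|D_k\|_{L^2}^2\asymp e^{(1-a)^2\lambda_k}$, with random constants.

Let $n=k+\lceil\sqrt k\,\rceil$, and let $\Pi_n$ denote averaging over the intervals of $\DD_n$. By \eqref{pmc-holder},
\[
\sum_ke^{-(1-a)^2\lambda_k}\,\E\|D_k-\Pi_nD_k\|_{L^2}^2\le\sum_k2\lambda_kb^{-\sqrt k}<\infty .
\]
Hence also $\|\Pi_nD_k\|_{L^2}^2\asymp e^{(1-a)^2\lambda_k}$ almost surely. Since
\[
b^{-n}\|\Pi_nD_k\|_{L^2}^2=\|\mu_k\|_{n,2}^2\le\|\mu_k\|_{k,2}^2\le b^{-k}\|D_k\|_{L^2}^2,
\]
we obtain $\Delta_2=1-(1-a)^2\limsup_k\lambda_k/(k\log b)$. As $\lambda$ is monotone, this upper limit is $\bar\chi(\Lambda)$. \qed

\section{Fourier dimensions of generalized Mandelbrot cascades}\label{sec-cas}

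We use the formula for the free energy of a branching random walk \cite{CR97,AB14}. Let $(w_1,\dots,w_N)$, $N\ge2$, be a random vector with positive entries having finite moments of all real orders. Attach independent copies of it to the vertices of the $N$-ary tree, and let $w_v$ be the product of the weights along the path to $v$. Then almost surely
\begin{equation}\label{brw}
\lim_{m\to\infty}\frac1m\log\sum_{|v|=m}w_v^2=\inf_{0<q\le2}\frac2q\log\E\sum_{i=1}^Nw_i^q .
\end{equation}

\subsection{Proof of Theorem~\ref{thm-cas}}
Assumption~\ref{A1} holds with $N_k=1$, and Assumption~\ref{A2} holds with $p=2$.

\medskip\noindent{\bf Step 1. Bounded distortion.}
We claim that, uniformly in $q\in(0,2]$, $\ell\ge1$ and $t\in J\in\DD_\ell$,
\begin{equation}\label{distortion}
C^{-1}\,\E\sup_JD_\ell^q\le\E D_\ell(t)^q\le C\,\E\inf_JD_\ell^q .
\end{equation}
Let $G$ be the $C^\gamma$ norm of $\log\WW$. On $J$, the function $\log P_j$ oscillates by at most $G_j(\sqrt d\,b^{j-\ell})^\gamma$, where $G_j$ is the copy of $G$ attached to the cube of $\DD_j$ containing $J$. Since $G$ has all exponential moments,
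\[
\E\big[\WW(u)^qe^{\pm qG\delta}\big]=e^{O(\delta)}\,\E\WW(u)^q
\]
uniformly in $u$, in $q\in(0,2]$ and in bounded $\delta\ge0$. Multiplying over the independent layers $j\le\ell$ proves \eqref{distortion}.

\medskip\noindent{\bf Step 2. The function $\tau$ and non-degeneracy.}
Let $Z_k(q)=\int_Q\E D_k^q$. We have $\E D_{\ell+k}(t)^q=\E D_\ell(t)^q\,\E D_k(T^\ell t)^q$, so \eqref{distortion} gives $Z_{\ell+k}\le CZ_\ell Z_k$. By subadditivity $\tau(q)$ exists, and
\begin{equation}\label{fekete}
b^{-\ell d(q-1)}Z_\ell(q)\ge C^{-1}b^{-\ell\tau(q)} .
\end{equation}
By H\"older's inequality $\tau$ is concave, and $\tau(1)=0$.

Since $D_\WW>0$, we have $\tau(q)>0$ for some $q\in(1,2]$. For this $q$ the series in \eqref{UI-bound} is $\sum_{i\ge1}b^{-id(q-1)}Z_i(q)<\infty$, so Assumption~\ref{A3} holds. As in \S\ref{sec-pmc}, the zero-one law gives $\mu\ne0$ almost surely.

\medskip\noindent{\bf Step 3. The value of $\Delta_2$.}
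By \eqref{annealed}, $\Delta_2\ge D_\WW$. For the converse, fix $\ell$ and put $w_J=|J|\inf_JD_\ell$ for $J\in\DD_\ell$. By \eqref{distortion} and \eqref{fekete}, $\E\sum_Jw_J^q\ge C^{-1}b^{-\ell\tau(q)}$.

On the cubes of $\DD_{i\ell}$, $i\ge0$, the products $P_{i\ell+1}\cdots P_{(i+1)\ell}$ are independent rescaled copies of $D_\ell$. Hence $\|\mu_{m\ell}\|_{m\ell,2}^2\ge\sum_{|v|=m}w_v^2$ for a branching random walk with weights $(w_J)$. By \eqref{brw},
\[
\Delta_2\le\sup_{0<q\le2}\frac2q\Big(\tau(q)+\frac C\ell\Big).
\]
By concavity, $\tau\le0$ on $(0,1]$ and $\tau\le\tau(1/2)<0$ on $(0,1/2]$. So for large $\ell$ the right side is at most $D_\WW+4C/\ell$. Thus $\Delta_2=D_\WW$ almost surely, and Corollary~\ref{corB} completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor-gbm}}
We have $\E|\WW(t)-\WW(u)|^2=|e^{\sigma^2t}-e^{\sigma^2u}|$. Together with Fernique's theorem, this gives the regularity hypotheses of Theorem~\ref{thm-cas} with $\alpha=1/2$ and $\gamma=1/4$.

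Next, $\E\WW(t)^q=e^{q(q-1)\sigma^2t/2}$. If $t$ has $b$-adic digits $x_1,x_2,\dots$, then
\[
\sum_{j=1}^kT^jt=\frac1{b-1}\sum_{i=1}^kx_i+O(1).
\]
The digits are independent and uniform under Lebesgue measure, so
\[
\tau(q)=q-\log_b\sum_{i=0}^{b-1}\exp\Big(\frac{q(q-1)\sigma^2\,i}{2(b-1)}\Big),\qquad\tau'(1)=1-\frac{\sigma^2}{4\log b}.
\]
If $0<\sigma<2\sqrt{\log b}$, then $0<D_\WW<1=2\alpha$, and Theorem~\ref{thm-cas} gives the formula. If $\sigma>2\sqrt{\log b}$, then $\tau(q)>0$ for some $q<1$. By \eqref{distortion},
\[
\E\mu_k(Q)^q\le\sum_{J\in\DD_k}|J|^q\,\E\sup_JD_k^q\le b^{-k\tau(q)+o(k)}\to0,
\]
so $\mu=0$. \qed

\section{Optimality of the main theorem}\label{sec-opt}

We prove Proposition~\ref{propC}. Here $e_1$ is the first basis vector and $\{x\}$ is the fractional part of $x$.

\subsection{The regularity threshold}
Let $w(t)=\frac12\sum_{j\ge1}j^{-2}2^{-j\alpha}\cos(2\pi2^jt_1)$. Then $\sup|w|<1$, and $|\delta_h^Mw|\le C|h|^\alpha$ for every integer $M\ge\alpha$. Replace $P_0$ by $1\pm w$, with a fair random sign. The assumptions are preserved, and the new measure $(1\pm w)\mu$ has the same function $\tau_\mu$. We have
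\[
\widehat{w\mu}(\xi)=\frac14\sum_{j\ge1}j^{-2}2^{-j\alpha}\big(\widehat\mu(\xi-2^je_1)+\widehat\mu(\xi+2^je_1)\big),
\]
and $\widehat\mu(\xi)=O(|\xi|^{-\alpha-\delta})$ for some random $\delta>0$. Splitting the sum at $2^j=|\xi|/2$ gives $\widehat{w\mu}(\xi)=O(|\xi|^{-\alpha})$. On the other hand,
\[
\widehat{w\mu}(2^je_1)=\tfrac14j^{-2}2^{-j\alpha}\widehat\mu(0)+O(2^{-j(\alpha+\delta)}).
\]
This proves (a).

\subsection{The moment threshold}
For $k\in\{2,4,8,\dots\}$ put
\[
F_k=\{t:\{b^{k-1}t_1\}<1/b\},\qquad\pi_k=k^{-2}b^{-dk},\qquad\delta_k=c\,\pi_k^{1-1/p},
\]
where $c\in(0,1)$ satisfies $(1+c)^p<b^{d(p-1)}$. On each $J\in\DD_k$ contained in $F_k$, let $P_k=1-\delta_k+\delta_k\pi_k^{-1}\zeta_J$, where the $\zeta_J$ are independent Bernoulli variables of mean $\pi_k$. In all other cases let $P_k=1$. Then $\|P_k(t)\|_{L^p(\PP)}\le1+c$, so $\Theta(p)>0$ and Assumptions~\ref{A1}--\ref{A3} hold with $\alpha=1$.

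Almost surely only finitely many $\zeta_J$ are non-zero. So $\mu$ has a density bounded above and below, and $\tau_\mu(q)=d(q-1)$ for all $q>1$. For large $k\in\{2,4,8,\dots\}$ this density is $D_{k-1}(1-\delta_k\one_{F_k})+O(\delta_{2k})$, and $D_{k-1}$ is constant on the cubes of $\DD_{k-1}$. Therefore
\[
\widehat\mu(b^{k-1}e_1)=-\delta_k\,\mu_{k-1}(Q)\int_0^{1/b}e^{-2\pi iu}\,du+O(\delta_{2k}),
\]
which gives $\dim_F\mu\le2d(1-1/p)=2\tau_\mu(p)/p<d$.

We also have $\dim_F\mu\le2$. Otherwise the projection of $\mu$ to the first axis would have a continuous density on $\R$, whereas its density is bounded below on $[0,1]$ and vanishes outside. Theorem~\ref{thmA} gives the matching lower bound, and (b) follows.

\subsection{Failure without non-degeneracy}
For $r\ge1$ let $k_r=(2d+3)^r$ and $F_r=\{t:\{b^{k_r}t_1\}<b^{-r-2}\}$. The set $F_r$ is a union of cubes of $\DD_{2k_r}$. For $2k_r<j\le k_{r+1}$, let $P_j$ take independent values on the cubes of $\DD_j$ inside $F_r$, equal to $b^{d+1}$ with probability $b^{-d-1}$ and to $0$ otherwise. In all other cases let $P_j=1$.

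The probability that the layers $2k_r<j\le k_{r+1}$ leave any mass on $F_r$ is at most
\[
b^{dk_{r+1}}b^{-(d+1)(k_{r+1}-2k_r)}=b^{-k_r}.
\]
These numbers have sum less than $1$. So with positive probability $\mu=\one_F\,dt$, where $F=Q\setminus\bigcup_rF_r$ has measure at least $3/4$. In that case $\dim_2\mu=d$.

Write $\one_F=g_r-g_r\one_{F_r}$, where $g_r=\prod_{r'\ne r}(1-\one_{F_{r'}})$. The factors with $r'<r$ are constant on the cubes of $\DD_{k_r}$, and those with $r'>r$ have period $b^{-k_{r+1}}$ in $t_1$. Hence $\widehat{g_r}(b^{k_r}e_1)=0$. On $F_r$ we have $\cos(2\pi b^{k_r}t_1)\ge1/2$. The sets $F_r$ depend on disjoint blocks of digits, so they are independent under Lebesgue measure. It follows that
\[
|\widehat\mu(b^{k_r}e_1)|\ge\frac12\int_{F_r}g_r\ge\frac38\,b^{-r-2}.
\]
Since $r=o(k_r)$, we get $\dim_F\mu=0$. This proves (c). \qed

\section{The pathwise theorem for polynomial Fourier decay}\label{sec-proof}

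We keep the notation of \S\ref{sec-outline}. For $I\in\DD_k$ let $\omega_I(t)=(1+b^k\dist(t,I))^{-d-1}$. Young's inequality for sequences gives
\begin{equation}\label{young}
\Big(\sum_{I\in\DD_k}\Big(\int_Q\omega_I|f|\Big)^p\Big)^{1/p}\le C\|f\|_k .
\end{equation}

\subsection{The localization estimate}
For $I\in\DD_k$, let $\varphi_I=\one_I$ on the cube. On the torus, fix $0\le\varphi\in C_c^\infty((-1,2)^d)$ with $\sum_{z\in\Z^d}\varphi(\cdot+z)=1$. Let $\varphi_I$ be the periodization of $\varphi(b^k(t-t_I))$, where $t_I$ is the lowest vertex of $I$. In both settings $\sum_{I\in\DD_k}\varphi_I=1$ and $0\le\varphi_I\le C\omega_I$.

\begin{lemma}\label{lem-local}
For $k,n\ge0$ and $j\in\{k,k+1\}$,
\[
\Big(\sum_{I\in\DD_k}\sup_{|\xi|\ge b^n}|\widehat{\varphi_ID_j}(\xi)|^p\Big)^{1/p}\le Cb^{-\beta(n-k)_+}(X_j+B_j).
\]
\end{lemma}

\begin{proof}
If $n\le j+L+2$, this follows from \eqref{young}. Let $n>j+L+2$ and $|\xi|\ge b^n$.

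On the cube, $|\widehat{\one_J}(\xi)|\le C|J|b^{i-n}$ for $J\in\DD_i$. Since $\beta<1$, it follows that
\[
|\widehat{\one_Ig}(\xi)|\le Cb^{\beta(i-n)}\int_I|g|\qquad(g\in\VV_i,\ k\le i\le n).
\]
Apply this to all terms but the last in
\[
D_j=D_{j,j+L}+\sum_{i=j+L+1}^n(D_{j,i}-D_{j,i-1})+R_{j,n},
\]
and bound the last term by its integral. As $D_{j,i}=D_j-R_{j,i}$, we obtain
\[
|\widehat{\one_ID_j}(\xi)|\le Cb^{-\beta(n-j)}\Big(\int_ID_j+\sum_{i\ge j+L}b^{\beta(i-j)}\int_I|R_{j,i}|\Big).
\]
Taking the $\ell^p$ norm in $I$ proves the claim.

On the torus, let $i=n-2$ and $\varphi_I'=\varphi_I*K_{b^i}\in\VV_i$. The spectrum of $\varphi'_ID_{j,i}$ lies in the ball of radius $2b^i<b^n$. Therefore
\[
|\widehat{\varphi_ID_j}(\xi)|\le\int\varphi_I|R_{j,i}|+\int|\varphi_I-\varphi_I'|\,|D_{j,i}| .
\]
Since $\widehat K=1$ near the origin, every Schwartz seminorm of $\varphi-\varphi*K_r$ is $O(r^{-\beta})$ for $r\ge1$. Thus $|\varphi_I-\varphi'_I|\le Cb^{-\beta(n-k)}\omega_I$. We conclude by \eqref{young}, since $\|R_{j,i}\|_j\le b^{-\beta(i-j)}B_j$ and $\|D_{j,i}\|_j\le X_j+B_j$.
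\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-fourier}]
For $n\ge1$ consider the shell $\{b^n\le|\xi|\le b^{n+1}\}$. On the torus, let $\Xi_n$ be the set of its integer points. On the cube, let $\Xi_n$ be a maximal $b^{-n}$-separated subset of it. In both cases $\log(2\#\Xi_n)\le Cn$. Put
\[
\Gamma_{k,n}=\max_{\xi\in\Xi_n}|\widehat{\mu_{k+1}}(\xi)-\widehat{\mu_k}(\xi)| .
\]
The increment is the sum over $I\in\DD_k$ of the Fourier transforms of $\varphi_I(D_{k+1}-D_k)$. Given $\GG_k$, these are centered, and they are independent within each family of Assumption~\ref{A1}. By (T4), the inequality $\|\cdot\|_{\ell^2}\le\|\cdot\|_{\ell^p}$ and Lemma~\ref{lem-local},
\[
\E_k\Gamma_{k,n}\le CN_k\sqrt n\,b^{-\beta(n-k)_+}U_k .
\]

Let $0<s'<s$ and $\Gamma_k=\sum_nb^{s'n}\Gamma_{k,n}$. As $s'<\beta$, we get $\E_k\Gamma_k\le C_{s'}N_k\sqrt{k+1}\,b^{s'k}U_k$, which is summable on $\mathcal U$. By (T2), $\sum_k\Gamma_k<\infty$ almost surely on $\mathcal U$. Lemma~\ref{lem-local} with $k=j=0$ gives $\widehat{\mu_0}(\xi)=O(|\xi|^{-\beta})$. Hence
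\[
\max_{\xi\in\Xi_n}|\widehat\mu(\xi)|\le\max_{\xi\in\Xi_n}|\widehat{\mu_0}(\xi)|+b^{-s'n}\sum_k\Gamma_k=O(b^{-s'n}).
\]
On the cube, $\widehat\mu$ is Lipschitz and $s'<1$, so the bound extends to the whole shell.
\end{proof}

\subsection{Removing one layer}
For $k\le m$ and a $\GG_k$-measurable random function $f$, put
\[
[f]_{k,m}=\E_k\|fP_{k+1}\cdots P_m\|_m .
\]
In particular $[f]_{k,k}=\|f\|_k$ and $[D_k]_{k,m}=\E_kX_m$.

\begin{lemma}\label{lem-loo}
For $1\le j\le\min\{m,n\}$,
\[
\E_{j-1}[R_{j,n}]_{j,m}\le(1+\varepsilon_{n-j})[R_{j-1,n}]_{j-1,m}+\varepsilon_{n-j}\,\E_{j-1}X_m .
\]
\end{lemma}

\begin{proof}
We have $R_{j,n}=R_{j-1,n}P_j+D_{j-1,n}(P_j-P_{j,n})$. The first term contributes $[R_{j-1,n}]_{j-1,m}$.

For the second, let $F=|D_{j-1,n}|P_{j+1}\cdots P_m$, which is independent of $P_j$. Let $\E^{(j)}$ denote integration over $P_j$ alone. By the inequalities of Jensen and Minkowski,
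\[
\E^{(j)}\|F(P_j-P_{j,n})\|_m\le\Big(\sum_{J\in\DD_m}\E^{(j)}\Big(\int_JF|P_j-P_{j,n}|\Big)^p\Big)^{1/p}\le\varepsilon_{n-j}\|F\|_m .
\]
Since $\E^{(j)}[FP_j]=F$, convexity of the norm gives $\|F\|_m\le\E^{(j)}\|FP_j\|_m$. So the second term contributes at most $\varepsilon_{n-j}[D_{j-1,n}]_{j-1,m}$. It remains to use $|D_{j-1,n}|\le D_{j-1}+|R_{j-1,n}|$.
\end{proof}

We now introduce discounted versions of the size and the oscillation:
\[
A_k=\sum_{m\ge k}\kappa^{m-k}\,\E_kX_m,\qquad
W_k=\sum_{n\ge k+L}b^{\beta(n-k)}\sum_{m\ge k}\kappa^{m-k}[R_{k,n}]_{k,m}.
\]

\begin{lemma}\label{lem-drift}
The variables $A_k$ and $W_k$ are integrable, and
\begin{align}
\E_kW_{k+1}&\le\theta W_k+CA_k,\label{drift}\\
\sum_{m\ge k}\kappa^{m-k}\,\E_kB_m&\le C(A_k+W_k),\label{future}\\
U_k&\le C(A_k+W_k).\label{U}
\end{align}
\end{lemma}

\begin{proof}
Note that $\sum_\ell b^{\beta\ell}\varepsilon_\ell<\infty$. Summing Lemma~\ref{lem-loo} with $j=k+1$ over $m$ and $n$, and using \eqref{theta}, gives \eqref{drift}.

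Since $\|f\|_m\le\int|f|$, we have $\E A_k\le(1-\kappa)^{-1}$ and $\E W_0\le(1-\kappa)^{-1}\sum_nb^{\beta n}\varepsilon_n$. By \eqref{drift}, every $W_k$ is integrable.

Next let $m\ge k$ and $n\ge m+L$, and iterate Lemma~\ref{lem-loo} over $j=k+1,\dots,m$. Since $\prod_\ell(1+\varepsilon_\ell)<\infty$ and $\sum_{i\ge\ell}\varepsilon_i\le C\varepsilon_\ell$, we get
\[
\E_k\|R_{m,n}\|_m\le C[R_{k,n}]_{k,m}+C\varepsilon_{n-m}\,\E_kX_m .
\]
Multiply by $\kappa^{m-k}b^{\beta(n-m)}$ and sum, using $b^{\beta(n-m)}\le b^{\beta(n-k)}$ in the first term. This gives \eqref{future}. Finally, \eqref{U} follows from \eqref{future} and the definition of $A_k$.
\end{proof}

\subsection{Conditional means and medians}
The next lemma is in the spirit of the inequalities of Hoffmann-J\o rgensen and Yurinskii; see \cite[Chapter~6]{LT91}. Put $N_m^*=\max_{j\le m}N_j$.

\begin{lemma}\label{lem-median}
Let $k\le m$, and let $\Phi>0$ be $\GG_k$-measurable. Almost surely,
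\[
\PP_k(X_k+\dots+X_m\le\Phi)\ge\tfrac12\quad\Longrightarrow\quad\E_kX_m\le CN_m^*\Phi .
\]
\end{lemma}

\begin{proof}
We work conditionally on $\GG_k$. Let $H=C_1N_m^*\Phi$, with $C_1\ge1$ to be chosen. Put
\[
\psi(x)=\min\{x,x^p\},\qquad G=\sum_{J\in\DD_m}\psi\big(\mu_m(J)/H\big),\qquad M_j=\E_jG .
\]

For $k\le j<m$ and $I\in\DD_j$, let $G_I$ be the part of this sum over $J\subset I$. The variable $Z_I=\E_{j+1}G_I$ depends on $P_{j+1}$ only through its restriction to $I$. Since $\psi(x)\le x$, we have $0\le Z_I\le\mu_{j+1}(I)/H$. Minkowski's inequality gives $\E_j\mu_{j+1}(I)^p\le C\mu_j(I)^p$. So by (T1),
\[
\E_j|M_{j+1}-M_j|^p\le C(N_m^*)^{p-1}X_j^p/H^p .
\]

Let $S$ be the first $j\in[k,m]$ with $X_k+\dots+X_j>\Phi$, and let $S=m$ if there is none. Then $\sum_{k\le j<S}X_j^p\le\Phi^p$. Applying (T1) to the stopped martingale,
\[
\E_k|M_S-M_k|^p\le C(N_m^*)^{p-1}\Phi^p/H^p\le\tfrac14
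\]
if $C_1$ is large enough.

Thus, with conditional probability at least $1/4$, both $|M_S-M_k|\le1$ and $X_k+\dots+X_m\le\Phi$ hold. On this event $S=m$ and $M_S=G\le(X_m/H)^p\le1$. Hence $\E_kG=M_k\le2$.

Finally, separating the cubes with $\mu_m(J)\le H$ from the others shows that $X_m/H\le1+G$. Therefore $\E_kX_m\le3H$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-key}}
We treat the two cases together: either $\eta=0$, or $N_k$ is bounded and $\eta>0$ is small.

\medskip\noindent{\bf Step 1. A bound for $A_k$.}
By (T3), almost surely on $\Omega_\eta$, for all large $k$,
\[
\PP_k\big(X_j\le\eta B_j+b^{-sj}\text{ for all }j\ge k\big)\ge\tfrac34 .
\]
For such $k$ and every $m\ge k$, Markov's inequality shows that Lemma~\ref{lem-median} applies with
\[
\Phi=4\eta\sum_{j=k}^m\E_kB_j+\sum_{j\ge k}b^{-sj}.
\]
Multiply its conclusion by $\kappa^{m-k}$ and sum over $m$. By \eqref{future},
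\[
A_k\le C_2\,\eta\,(A_k+W_k)+\rho_k,\qquad\rho_k:=Cb^{-sk}\sum_{m\ge k}\kappa^{m-k}N_m^*=b^{-sk+o(k)} .
\]
Here $C_2$ depends on $\sup N_k$, and the first term is absent if $\eta=0$. Since $A_k$ is finite, for small $\eta$ we obtain
\begin{equation}\label{absorb}
A_k\le2C_2\,\eta\,W_k+2\rho_k .
\end{equation}

\medskip\noindent{\bf Step 2. Contraction of $W_k$.}
Insert \eqref{absorb} into \eqref{drift}, and recall that $\theta<b^{-s}$. If $\eta$ is small enough, then almost surely on $\Omega_\eta$, for all large $k$,
\[
\E_kW_{k+1}\le b^{-s}W_k+C\rho_k .
\]
Let $s'<s$ and $Z_k=b^{s'k}W_k$. The variables $\zeta_k=(\E_kZ_{k+1}-Z_k)_+$ are then summable on $\Omega_\eta$. By (T2), $W_k=O(b^{-s'k})$ there. By \eqref{absorb} and \eqref{U}, the same holds for $A_k$ and $U_k$. \qed

\subsection{Proof of Proposition~\ref{prop-surv}}
Fix $\eta>0$. We first show that there is $c>0$, independent of $k$, such that
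\begin{equation}\label{PZ}
\PP_k\big(\|\mu\|_k\ge X_k/4\big)\ge c\qquad\text{on }\{X_k>\eta B_k\}.
\end{equation}

\medskip\noindent{\bf Step 1. A bounded minorant of $D_k$.}
Choose $\ell\ge L$ with $b^{-\beta\ell}\le\eta/2$. Let $g=D_{k,k+\ell}$ and $f=\min\{D_k,|g|\}$. On $\{X_k>\eta B_k\}$,
\[
\|D_k-f\|_k\le\|D_k-g\|_k\le b^{-\beta\ell}B_k\le X_k/2 .
\]
So $\|f\|_k\ge X_k/2$ and $\|g\|_k\le2X_k$.

For $I\in\DD_k$ let $c_I=|I|\sup_I|g|$. Since $g\in\VV_{k+\ell}$, we have $c_I\le C_\ell\int\omega_I|g|$. This is clear on the cube, and on the torus it follows from $g=g*K_{2b^{k+\ell}}$. By \eqref{young}, $\|(c_I)\|_{\ell^p}\le C'_\ell X_k$.

\medskip\noindent{\bf Step 2. Uniform integrability.}
Choose $\GG_k$-measurable weights $a_I\ge0$, of norm one in the dual of $\ell^p$, with $\sum_Ia_I\int_If=\|f\|_k$. Given $\GG_k$,
\[
Z_m=\frac1{X_k}\sum_{I\in\DD_k}a_I\int_IfP_{k+1}\cdots P_m\qquad(m\ge k)
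\]
is a non-negative martingale with mean at least $1/2$. It satisfies
\[
Z_m\le\frac{\|\mu_m\|_k}{X_k},\qquad Z_m\le\sum_I\frac{a_Ic_I}{X_k}\,Y_{I,m},\qquad\sum_I\frac{a_Ic_I}{X_k}\le C'_\ell .
\]
The $Y_{I,m}$ are independent of $\GG_k$. By convexity, for every $H>0$,
\[
\E_k(Z_m-H)_+\le\sup_{I,m}\E(C'_\ell Y_{I,m}-H)_+ ,
\]
with the supremum over cubes of all generations. By Assumption~\ref{A3}, the right side is at most $1/8$ for some $H$ independent of $k$.

The limit $Z$ of $Z_m$ therefore satisfies $\E_k\min\{Z,H\}\ge3/8$, and so $\PP_k(Z\ge1/4)\ge1/(8H)$. Since $Z\le\|\mu\|_k/X_k$, this proves \eqref{PZ}.

\medskip\noindent{\bf Step 3. Conclusion.}
If $\tau_\mu(p)>ps$, then $\|\mu\|_j<b^{-sj}/4$ for all large $j$. By (T3), almost surely on this event,
\[
\PP_k\big(\|\mu\|_k\ge b^{-sk}/4\big)\longrightarrow0 .
\]
By \eqref{PZ}, for large $k$ we cannot have both $X_k>\eta B_k$ and $X_k>b^{-sk}$. Hence $\Omega_\eta$ holds. This proves Proposition~\ref{prop-surv} and completes the proof of Theorem~\ref{thmA}. \qed

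\end{document}
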